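# The Interval Conjectures for level and Gorenstein Hilbert functions are false

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove Zanello's Interval Conjecture and Gorenstein Interval Conjecture. When one entry of a level Hilbert function is varied, the admissible values can form any nonempty finite set of integers, up to translation. The same holds for a symmetric pair of entries of a Gorenstein Hilbert function. Assuming the Exponential Time Hypothesis, we also show that neither class of Hilbert functions can be recognized in polynomial time.

## 1. Introduction

Fix an infinite field $K$, of any characteristic. All algebras are standard graded. An artinian algebra is *level* if its socle lies in one degree, and *Gorenstein* if its socle is one-dimensional. A sequence $(h_0,\dots,h_e)$ is called level or Gorenstein if it is the Hilbert function of such an algebra. Its *codimension* is $h_1$ and its *socle degree* is $e$. Write $\mathbf 1_i$ for the $i$-th unit vector.

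The problem of describing these sequences goes back to Stanley [St]. A full description is widely believed to be hopeless [PSZ]. In its place, Zanello [Z1] conjectured two structural properties.

**Interval Conjecture (IC).** If $h$ and $h+\alpha\mathbf 1_i$ are level, then so is $h+c\mathbf 1_i$ for $0\le c\le\alpha$.

**Gorenstein Interval Conjecture (GIC).** The same holds for Gorenstein sequences when the entries in degrees $i$ and $e-i$ are varied together.

### Previous results

Level sequences of codimension two and Gorenstein sequences of codimension at most three are classified (Macaulay; Stanley [St]). Zanello [Z1] deduced the GIC in codimension at most three. He also proved the IC for level sequences of socle degree 2, for Gorenstein sequences of socle degree 4, and in several other cases. Park, Stanley and Zanello [PSZ] proved the GIC in socle degree at most 5, in characteristic zero.

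The analogous property fails for pure $O$-sequences (Constantinescu–Varbaro [CV]) and pure $f$-vectors (Pastine–Zanello [PZ]). Those results exclude only monomial algebras, and the missing sequence in [CV] is in fact level [MNZ, Example 2.17]. In [Z2], Zanello reports that the two conjectures have "resisted all attempts of a proof (or a counterexample)". I know of no earlier complexity lower bound for recognizing either class.

### New results

**Theorem A.** Let $T$ be any nonempty finite set of nonnegative integers.

1. There are a sequence $h$ and an index $i$ such that, for $c\in\mathbb Z$, the sequence $h+c\mathbf 1_i$ is level if and only if $c\in T$.
2. There are a sequence $g=(g_0,\dots,g_e)$ and an index $0<i<e/2$ such that, for $c\in\mathbb Z$, the sequence $g+c(\mathbf 1_i+\mathbf 1_{e-i})$ is Gorenstein if and only if $c\in T$.

In particular, both conjectures are false. The IC fails in codimension 90.

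The Exponential Time Hypothesis (ETH), combined with the sparsification lemma [IPZ], says that for some $\epsilon>0$ no algorithm decides 3-SAT in time $O(2^{\epsilon v})$ on formulas with at most $v$ variables and $v$ clauses.

**Theorem B.** Assume ETH.

1. No algorithm decides whether $(h_0,\dots,h_e)$ is level in time $f(h_1)\cdot(h_0+\dots+h_e)^{O(1)}$, for any function $f$.
2. No polynomial-time algorithm decides whether a sequence, with entries written in binary, is Gorenstein.

The criteria of Macaulay and Stanley can be checked in polynomial time. Under ETH, therefore, no criterion of that kind exists in general.

### Method

The guiding idea comes from Erman's work on the semigroup of Betti diagrams [E]. There a rank inequality constrains every module with given numerical invariants. It can force a direct sum decomposition [E, Example 4.6], and it leaves holes along a ray of lattice points [E, Theorem 1.6(4)]. Such numerically forced decompositions were developed further in [EES].

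We apply this idea to Hilbert functions of algebras. A rank inequality forces a finite scheme attached to the algebra to split into pieces of prescribed lengths. The remaining condition is one of integrality, and it is an arbitrary bin-packing problem (§§3–4). Section 5 transfers the result to Gorenstein algebras, and §6 chooses the packing problems. Extracting subvarieties from extremal growth follows the tradition of [BGM].

## 2. Preliminaries

Throughout, $R$ denotes a polynomial ring, and $H_X$ is the Hilbert function of a projective scheme $X$. Put $\Delta H(j)=H(j)-H(j-1)$. Let $r_k(j)=\binom{j+k-1}{k-1}$ be the Hilbert function of a polynomial ring in $k$ variables, with $r_k(j)=0$ for $j<0$ and $r_0(j)=0$ for $j\geq1$.

Field extension preserves Hilbert functions and socles. So in proving necessary conditions we assume that $K$ is algebraically closed.

Write $u=\sum_{i=j}^d\binom{n_i}{i}$ with $n_d>\dots>n_j\ge j\ge1$, and set
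$$u^{\langle d\rangle}=\sum\binom{n_i+1}{i+1},\qquad u_{\langle d\rangle}=\sum\binom{n_i-1}{i}.$$
For $C=R/I$ and $u=\dim C_d$, we use three standard theorems [BH, §§4.2–4.3].

* **Macaulay.** We have $\dim C_{d+1}\le u^{\langle d\rangle}$, and the bound is attained by ideals generated by a lex segment in degree $d$. In particular, if $u\le d$, the Hilbert function is nonincreasing from degree $d$ on.
* **Gotzmann.** If $\dim C_{d+1}=u^{\langle d\rangle}$, then $R/(I_{\le d})$ attains Macaulay's bound in every degree $\ge d$.
* **Green.** For a general linear form $\ell$, we have $\dim(C/\ell C)_d\le u_{\langle d\rangle}$.

We also use inverse systems. Level quotients of $R$ of socle degree $E$ correspond to nonzero subspaces $W\subseteq R_E^*$, and the quotient has dimension $\dim R_uW$ in degree $E-u$.

**Lemma 1.** Let $k,d\ge2$ and $0\le\eta<1$. If $\dim C_d\le r_k(d)+\eta r_k(d-1)$, then for general $\ell$,
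$$\dim(C/\ell C)_d\le r_{k-1}(d)+\eta r_{k-1}(d-1).$$

*Proof.* We first prove a scaled form of Green's bound (compare [G]). For $k,d\geq 1$,
$$u_{\langle d\rangle}\le u\,\frac{r_{k-1}(d)}{r_k(d)}=u\,\frac{k-1}{d+k-1}\qquad(0\le u\le r_k(d)).\tag{1}$$
Induct on $k+d$. The cases $k=1$, $d=1$ and $u=r_k(d)$ are immediate. The case $u\le r_{k-1}(d)$ follows from the statement for $k-1$.

Otherwise $u=r_{k-1}(d)+u'$ with $0<u'<r_k(d-1)$, and
$$u_{\langle d\rangle}=r_{k-2}(d)+u'_{\langle d-1\rangle}\le r_{k-2}(d)+u'\,\frac{r_{k-1}(d-1)}{r_k(d-1)}.$$
The last expression is at most the right side of (1) at $u'=0$ and at $u'=r_k(d-1)$. Both are affine in $u'$, so (1) follows.

If $\dim C_d\le r_k(d)$, the lemma follows from (1). Otherwise $\dim C_d=r_k(d)+u$ with $u\le\eta r_k(d-1)$. Green's bound is then $r_{k-1}(d)+u_{\langle d-1\rangle}$, and (1) applies to $u$. ∎

**Lemma 2.** Let $A=R/I$, let $\ell$ be a general linear form, and put $c_j=\dim(A/\ell A)_j$. Suppose that $\kappa\ge2$, $2\le a<b$, and
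$$c_a\le r_\kappa(a)+\eta r_\kappa(a-1),\qquad c_b\ge r_\kappa(b),\qquad 0\le\eta<\frac{r_\kappa(b-a-1)}{r_\kappa(b-1)}.$$
Then $I_{\le a}$ vanishes on a linear space $\mathbb P^\kappa$.

*Proof.* Replacing $I$ by $(I_{\le a})$ preserves the hypotheses. Put $C^{(\kappa)}=A/\ell A$, and for $k=\kappa,\dots,2$ let $C^{(k-1)}$ be the quotient of $C^{(k)}$ by a general linear form. Lemma 1 gives $\dim C^{(k)}_a\le r_k(a)+\eta r_k(a-1)$. In particular, $\dim C^{(1)}_a\le1$.

Suppose that $C^{(1)}_{a+1}=0$. We claim that for $j\ge a$,
$$\dim C^{(k)}_j\le\varphi_k(j):=r_k(j)+\eta r_k(j-1)-r_k(j-a-1).$$
This holds for $j=a$ and for $k=1$. The other cases follow by induction from
$$\dim C^{(k)}_j\le\dim C^{(k)}_{j-1}+\dim C^{(k-1)}_j,\qquad \varphi_k(j)=\varphi_k(j-1)+\varphi_{k-1}(j).$$
Thus $c_b\le\varphi_\kappa(b)<r_\kappa(b)$, a contradiction.

Hence $C^{(1)}$ has dimension 1 in degrees $a$ and $a+1$, and by Gotzmann in all larger degrees. So $\kappa$ general hyperplanes cut $V(I)$ in a scheme of length one. Therefore $V(I)$ has dimension $\kappa$ and degree one, and its top-dimensional component is linear. ∎

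**Lemma 3.** Let $\Lambda_1,\dots,\Lambda_m$ be pairwise disjoint linear spaces, with coordinate rings $S(\Lambda_i)$. Then $R_j\to\bigoplus_i S(\Lambda_i)_j$ is surjective for $j\ge m$. The union is cut out as a scheme by forms of degree $m$.

*Proof.* For $l\ne i$, the linear forms vanishing on $\Lambda_l$ restrict onto $S(\Lambda_i)_1$. Taking products proves surjectivity. By disjointness, the product of the ideals of the $\Lambda_i$ defines the union. ∎

## 3. Encoding bin packing

Fix $m\ge15$ and put
$$n=6m,\qquad k_i=2m+i,\qquad q_i=r_{k_i}(m),\qquad q=\sum_{i=1}^m q_i.$$
Fix a union $Z\subset\mathbb P^{n-1}$ of general linear spaces $Z_i\cong\mathbb P^{k_i-1}$, $1\le i\le m$. They are pairwise disjoint because $k_i+k_l\le n$. Hence $H_Z(m)=q$.

No quadric contains $Z$. To see this, divide the coordinates into six blocks of size $m$. No quadric contains all fifteen coordinate subspaces spanned by two blocks. Each of these fits inside a space of dimension $k_i-1$, and lying on no quadric is an open condition.

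A *packing datum* consists of:

* an integer $p\ge1$;
* capacities $B_1,\dots,B_m\in\mathbb Z_{\ge0}$, with sum $B\ge1$;
* a function $\delta:\mathbb Z_{\ge0}\to\mathbb Z$ with $\delta(0)=B$ and $\delta(u)=0$ for $u\ge B$.

Write $x_+=\max(x,0)$. Call the datum *packable* if there are integers $\lambda_{ia}\ge0$, for $1\le i\le m$ and $1\le a\le p$, such that
$$\sum_a\lambda_{ia}=B_i\quad\text{for all }i,\qquad \delta(u)=\sum_{i,a}(\lambda_{ia}-u)_+\quad\text{for all }u.\tag{2}$$
For $u\geq1$, the number of $\lambda_{ia}$ equal to $u$ is then
$$\delta(u-1)-2\delta(u)+\delta(u+1).\tag{3}$$
Thus $\delta$ records a multiset of item sizes. Packability means that these items fill the bins exactly, with at most $p$ items in each.

Choose an integer $L\ge\max(2B,p^{3m})$ and put
$$t=L^2,\qquad s_i=tq_i,\qquad s=tq,\qquad E=s+m+1,$$
$$H_i(j)=\min\{r_{k_i}(j),\ s_i-B_i-p(L-j)\}\qquad(0\le j\le L).$$
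Define
$$h_j=\begin{cases}
H_Z(j),&0\le j\le m,\\
\sum_iH_i(j),&m\le j\le L,\\
s-\delta(j-L),&L\le j\le E-m,\\
t\,H_Z(E-j),&E-m\le j\le E.
\end{cases}\tag{4}$$
For large $L$ the formulas agree where they overlap.

**Theorem C.** There is a constant $L_0(m)$ such that, for every packing datum and every $L\ge\max(L_0(m),2B,p^{3m})$, the sequence (4) is level if and only if the datum is packable.

## 4. Proof of Theorem C

All asymptotic statements refer to $L\to\infty$ with $m$ fixed. They are uniform in the packing datum.

Let $D_i$ be the largest $j\le L$ with $r_{k_i}(j)\le s_i-B_i-p(L-j)$. The difference of the two sides is convex in $j$, negative at $0$, and positive at $L$. Hence
$$H_i(j)=r_{k_i}(j)\quad(j\le D_i),\qquad \Delta H_i(j)=p\quad(D_i+2\le j\le L).$$
Since $pL+B=o(t)$, we have $r_{k_i}(D_i)=s_i+o(t)$. So $D_i$ has order $t^{1/(k_i-1)}$, and
$$p=o(D_m),\quad D_{i+1}=o(D_i),\quad D_1=o(L),\quad r_{k_l}(D_i)=o(t)\ \text{ for }l<i.\tag{5}$$

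### 4.1. A packing gives a level algebra

Assume (2). Choose $p$ disjoint lines in $Z_i$, and $L+\lambda_{ia}+1$ points on the $a$-th line. This uses $o(t)$ points. Add general points of $Z_i$ to obtain a set $X_i$ of $s_i$ points.

By Lemma 3, the points on the lines impose $\sum_a\min(j+1,L+\lambda_{ia}+1)$ conditions in each degree $j\ge p$. Each general point imposes one more condition until no forms on $Z_i$ remain. Therefore
$$H_{X_i}(j)=\min\Big\{r_{k_i}(j),\ s_i-\sum_a(L+\lambda_{ia}-j)_+\Big\}.$$
This also holds for $j<p$, where both sides equal $r_{k_i}(j)$.

Divide $X_i$ into $t$ sets $Y_{i1},\dots,Y_{it}$ of size $q_i$, each containing at most one of the points chosen on the lines. The other points are general, so no nonzero form of degree $m$ on $Z_i$ vanishes on $Y_{i\alpha}$.

Put $Y_\alpha=\bigcup_iY_{i\alpha}$ and $X=\bigcup_iX_i$. Then $Y_\alpha$, $X$ and $Z$ have the same ideal in degree $m$, and hence in all degrees at most $m$. Together with Lemma 3, this gives $H_X(j)=h_j$ for $j\le E-m$.

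Choose coordinate vectors for the points, and let $W\subset R_E^*$ be spanned by the functionals
$$w_\alpha=\sum_{P\in Y_\alpha}\mathrm{ev}_P\qquad(1\le\alpha\le t).$$
Evaluations at $s$ distinct points are independent in degrees at least $s-1$. So for $u\le m$,
$$\dim R_uW=\sum_\alpha H_{Y_\alpha}(u)=tH_Z(u).$$
At $u=m$ this equals $s$. Thus for $u\ge m$ the space $R_uW$ is the span of all the evaluations, and has dimension $H_X(E-u)$. The level algebra defined by $W$ has Hilbert function (4).

### 4.2. A level algebra gives a packing

Let $Q=R/\mathfrak a$ be level with Hilbert function (4).

**Step 1: a finite scheme and a rank inequality.** We have $h_s=h_{s+1}=s$. By Gotzmann, $R/(\mathfrak a_{\le s})$ has dimension $s$ in all degrees at least $s$. So $\mathfrak a_{\le s}$ defines a finite scheme $X$ of length $s$. Let $I$ be its saturated ideal, and put $A=R/I$ and $H=H_X$.

Since $H(j)=s$ for $j\ge s-1$, we have $I_s=\mathfrak a_s$ and $I_j\subseteq\mathfrak a_j$ for $j\ge s$. For $j<s$ we have $\mathfrak a_j\subseteq I_j$ and $R_{s-j}I_j\subseteq\mathfrak a_s$, so levelness gives $I_j=\mathfrak a_j$. Thus $Q$ is a quotient of $A$, and they agree in degrees at most $s+1=E-m$.

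Levelness also makes the multiplication map
$$A_{E-m}\longrightarrow\operatorname{Hom}(A_m,Q_E)\tag{6}$$
injective. Both sides have dimension $tq$, so it is bijective. For a form $x$, put $\rho_j(x)=\dim xA_j$. Surjectivity of (6) gives
$$\rho_{E-m}(x)\ge t\qquad\text{for every nonzero }x\in A_m.\tag{7}$$

For forms $x,y$ and $j\le j'$, we also have
$$0\le\rho_{j'}(xy)-\rho_j(xy)\le\rho_{j'}(y)-\rho_j(y)\le H(j')-H(j).\tag{8}$$
Indeed, $\rho_j(y)$ is the Hilbert function of $A/(0:y)$. A linear nonzerodivisor on $A$ is a nonzerodivisor on each of
$$A\twoheadrightarrow A/(0:y)\twoheadrightarrow A/(0:xy).$$
Reducing modulo it compares the first differences, which gives (8).

**Step 2: linear spaces.** Put
$$\varepsilon=\frac1{13m^2q},\qquad a_i=\lfloor(1-\varepsilon)D_i\rfloor.$$
By (5),
$$\Delta H(a_i)=\sum_{l\le i}r_{k_l-1}(a_i)+(m-i)p=(1+o(1))\,r_{k_i-1}(a_i).$$
Also $\Delta H(D_i)\ge r_{k_i-1}(D_i)$. Apply Lemma 2 with $\kappa=k_i-1$, $a=a_i$ and $b=D_i$. We may take $\eta=o(1)$, while the upper bound required of $\eta$ tends to $\varepsilon^{k_i-2}>0$.

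We obtain linear spaces $\Lambda_i\cong\mathbb P^{k_i-1}$ such that $I_{\le a_i}$ vanishes on $\Lambda_i$.

**Step 3: every form $x$ of degree $m$ vanishing on all the $\Lambda_i$ lies in $I$.** We show that $\rho_{E-m}(x)<t$ and apply (7). Put
$$\theta=4m\varepsilon s,\qquad D_{m+1}=0.$$
It is enough to prove that, for each $i$,
$$\rho_{D_i}(x)\le\rho_{D_{i+1}}(x)+3\theta.\tag{9}$$
Indeed, $s-H(D_1)=o(t)$, so (8) and (9) give
$$\rho_{E-m}(x)\le1+3m\theta+o(t)=\tfrac{12}{13}t+o(t)<t.$$

Fix $i$, and write $d=D_{i+1}$, $\alpha=a_i-m$ and $\sigma=\sum_{l>i}s_l$. Let $U$ be the kernel of $A_{a_i}\to S(\Lambda_i)_{a_i}$. By (5),
$$\dim U=H(a_i)-r_{k_i}(a_i)\le\sigma+o(t).$$

Choose a linear form $y$ that vanishes on $\Lambda_i$ but on no $\Lambda_l$ with $l>i$. This is possible because those spaces have larger dimension. Then choose a general linear form $\ell$, and put $\bar A=A/\ell A$.

For $l>i$ and $u\le a_l$, restriction to $S(\Lambda_l)/(\ell)$ shows that $\dim(y^2\bar A)_u\ge r_{k_l-1}(u-2)$. Moreover,
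$$\dim(A/y^2A)_{d+2}\le\sum_{u\le d+2}\dim(\bar A/y^2\bar A)_u,\qquad H(d+2)=\sum_{u\le d+2}\dim\bar A_u.$$
Consequently,
$$\begin{aligned}
\rho_d(y^2)&\ge\sum_{u\le d+2}\dim(y^2\bar A)_u
\ \ge\ \sum_{l>i}\ \sum_{D_{l+1}<u\le a_l}r_{k_l-1}(u-2)\\
&=\sum_{l>i}(1-\varepsilon)^{k_l-1}s_l+o(t)
\ \ge\ \sigma-3m\varepsilon s-o(t).
\end{aligned}$$
For large $L$ we conclude that
$$\dim U-\rho_d(y^2)\le\theta.\tag{10}$$

The space $U$ contains both $xA_\alpha$ and $yA_{a_i-1}$. The second inclusion gives $\dim yU\ge\rho_{a_i-1}(y^2)\ge\rho_d(y^2)$. By (10), multiplication by $y$ on $U$ has kernel of dimension at most $\theta$. The first inclusion now gives
$$\rho_\alpha(x)\le\rho_\alpha(xy)+\theta.$$
Next, $\rho_\alpha(y)\le\rho_{a_i-1}(y)\le\dim U$. So (8) and (10) give
$$\rho_\alpha(xy)-\rho_d(xy)\le\rho_\alpha(y)-\rho_d(y)\le\dim U-\rho_d(y^2)\le\theta.$$
Finally,
$$\rho_{D_i}(x)-\rho_\alpha(x)\le H(D_i)-H(\alpha)=\big(1-(1-\varepsilon)^{k_i-1}\big)s_i+o(t)\le\theta.$$
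Adding these three inequalities and using $\rho_d(xy)\le\rho_d(x)$ proves (9).

**Step 4: the splitting.** By Step 3, the restriction map $R_m\to\bigoplus_iS(\Lambda_i)_m$ has rank at least $H(m)=q$. It is therefore surjective, and so the $\Lambda_i$ are pairwise disjoint. By Step 3 and Lemma 3, $X$ is a subscheme of their union.

Put $X_i=X\cap\Lambda_i$ and $G_i=H_{X_i}$. Lemma 3 gives
$$A_j=\bigoplus_i(R/I_{X_i})_j,\qquad H(j)=\sum_iG_i(j)\qquad(j\ge m).\tag{11}$$
Under (6), the $i$-th summand embeds in $\operatorname{Hom}(S(\Lambda_i)_m,Q_E)$. So $X_i$ has length at most $tq_i=s_i$. The lengths sum to $s$, so $X_i$ has length exactly $s_i$.

A form of degree $a_i$ on $\Lambda_i$ that vanishes on $X_i$ extends, by Lemma 3, to a form vanishing on the other $\Lambda_l$. The extension lies in $I_{a_i}$ and therefore vanishes on $\Lambda_i$. Hence
$$G_i(j)=r_{k_i}(j)=H_i(j)\qquad(j\le a_i).\tag{12}$$

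**Step 5: the packing.** Each $\Delta G_i$ is the Hilbert function of an algebra. On $[D_1+2,L]$ these functions sum to $mp\le D_1$. By Macaulay each is nonincreasing there, so each is constant there.

We prove that $G_i=H_i$ on $[0,L]$, by descending induction on $i$. Put $a_0=L$. By (11), (12) and the induction hypothesis, $G_i=H_i$ on $[0,a_{i-1}]$. In particular,
$$\Delta G_i(D_i+2)=p\le D_i,$$
so $\Delta G_i$ is nonincreasing from degree $D_i+2$ on.

Suppose that $\Delta G_i(L)<p$. Then $\Delta G_i\le p-1$ on all of $[D_1+2,L]$. Since $L\ge2B$ and $D_1=o(L)$, it follows that
$$s_i-G_i(L)\ge B_i+L-D_1-1>B.$$
This is impossible, because the nonnegative numbers $s_l-G_l(L)$ sum to $\delta(0)=B$. Thus $\Delta G_i=p$ on $[D_i+2,L]$, which completes the induction.

The numbers $\Delta G_i(L+u)$, for $u\ge1$, are therefore nonincreasing, are at most $p$, and sum to $s_i-H_i(L)=B_i$. Let $(\lambda_{i1},\dots,\lambda_{ip})$ be the conjugate partition, padded with zeros. Then
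$$s_i-G_i(L+u)=\sum_a(\lambda_{ia}-u)_+.$$
Summing over $i$ gives (2). This proves Theorem C. ∎

## 5. Transfer to Gorenstein sequences

Trivial extensions turn level algebras into Gorenstein algebras, as in Stanley's nonunimodal example [St]. We need a version of this construction that can be reversed from the Hilbert function alone.

Let $h=(h_0,\dots,h_E)$ be an integer sequence with $h_0=1$ and $h_1=n\ge1$. Suppose that, for some $t\ge1$ and some $s$ with $\max(n,16)\le s<E$,
$$h_s=h_{s+1}=s,\qquad h_j\ge0\ \ (j\ge s),\qquad (h_{E-2},h_{E-1},h_E)=\Big(t\tbinom{n+1}2,\ tn,\ t\Big).\tag{13}$$
The sequences (4) satisfy these conditions because $Z$ lies on no quadric. Put
$$N=s+2,\qquad w=(N+1)(E+2),\qquad a=Nw,\qquad e=a+w,\qquad D=e-E-1.$$
Write $r=r_N$, and let $S$ be a polynomial ring in $N$ variables. With $h_j=0$ for $j<0$, define
$$b_j=r(j)-r(j-D)+h_{j-D}\quad(0\le j<e),\qquad b_e=0,\qquad g_j=b_j+b_{e-j}.\tag{14}$$

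**Proposition 4.** The sequence $g$ is Gorenstein if and only if $h$ is level.

*Proof.* Suppose that $S/I'$ is level with Hilbert function $h$. Take a nonzero form $F$ of degree $D$, and put $Q=S/(FI'+S_{\ge e})$. Its Hilbert function is $b$. If $zS_1\subseteq FI'$, then $F$ divides $z$, and $(z/F)S_1\subseteq I'$. Hence $Q$ is level of socle degree $e-1$. Its trivial extension by its graded dual, $Q\ltimes Q^\vee(-e)$, is standard graded and Gorenstein, with Hilbert function $g$.

Conversely, let $A$ be Gorenstein with Hilbert function $g$. Note that $b_j=r(j)$ for $j\le D$. Hence
$$g_j=r(j)+r(e-j)\qquad(E+1\le j\le D).$$

**Step 1: a linear space.** Put $r'=r_{N-1}$ and $c_j=\dim(A/\ell A)_j$, for general $\ell$. Gorenstein duality gives $g_j-g_{j-1}=c_j-c_{e+1-j}$. At $j=D$ this reads
$$r'(D)-c_D=r'(E+2)-c_{E+2}.$$
The graded pieces of a nonzero ideal in $N-1\ge2$ variables strictly increase in dimension from its initial degree on. So if the right side were positive, Macaulay's theorem would make the left side strictly larger. Thus $c_D\ge r'(D)$.

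Lemma 1 gives $c_a\le r'(a)+\eta r'(a-1)$ with $\eta=r(w)/r(a-1)$. We have $D-a-1=w-E-2=N(E+2)$. The estimate $r'(j+u)/r'(j)\le\exp(Nu/(j+1))$ then gives
$$\eta\,\frac{r'(D-1)}{r'(D-a-1)}
=\frac{w+N-1}{a+N-2}\cdot\frac{r'(w)}{r'(w-E-2)}\cdot\frac{r'(D-1)}{r'(a-1)}
<\frac2N\cdot3\cdot3\le1.$$
By Lemma 2, there is an ideal $\mathfrak p\subset A$, generated by linear forms, such that $A/\mathfrak p$ is a quotient of $S$ that agrees with $S$ in degrees at most $a$.

**Step 2: $b$ is level.** Let $\mathfrak q=0:\mathfrak p$. By duality, $\mathfrak q\cong(A/\mathfrak p)^\vee(-e)$. So $\mathfrak q_w\cong S_a^*$ is spanned by evaluations at points.

Each evaluation is killed by a nonzero linear form of $S$. Since $w+1\le a$, its image in $(A/\mathfrak p)_w=S_w$ must be zero. Hence $\mathfrak q_w\subseteq\mathfrak p_w$. Both spaces have dimension $r(a)$, so they are equal.

For $x,x'\in\mathfrak p_1$ it follows that $xx'A_{w-1}=0$. The socle of $A$ lies in degree $e$, so $xx'=0$. Thus $\mathfrak p\subseteq\mathfrak q$, and $Q=A/\mathfrak q$ is a quotient $S/I$.

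The dual of $Q$ is a shift of $\mathfrak p$, which is generated in degree one. So $Q$ is level of socle degree $e-1$. For $j\ge w$,
$$\dim Q_j=\dim\mathfrak p_{e-j}=g_{e-j}-r(e-j)=b_j.$$
In particular $I_w=0$, so $\dim Q_j=r(j)=b_j$ for $j<w$ as well.

**Step 3: a common factor.** Put $d=D+s$. The Macaulay expansion of $b_d$ is
$$b_d=\sum_{i=s+1}^{d}\binom{i+N-2}{i}+\sum_{i=1}^s\binom ii,$$
and $b_{d+1}=b_d^{\langle d\rangle}$. By Gotzmann, the ideal $(I_{\le d})$ has dimension $r(j)-s$ in degree $D+j$, for all $j\ge s$.

Write $(I_{\le d})=FJ$, where $F$ is the greatest common divisor of its elements. Then $\dim J_j=r(j)-O(j^{N-3})$. Comparing coefficients of $j^{N-2}$ gives $\deg F=D$.

We claim that $F$ divides every element of $I_{D+j}$ for $j<E$. This is clear for $j\le s$. If $s<j<E$ and $z\in I_{D+j}\setminus(F)$, then $zS_1$ has dimension at least $N-1$ modulo $F$. Hence
$$\dim I_{D+j+1}\ge r(j+1)-s+N-1>r(j+1).$$
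This contradicts $\dim I_{D+j+1}=r(j+1)-h_{j+1}$, and proves the claim.

The algebra $Q'=S/(I:F)$ therefore has dimension $h_j$ in each degree $j<E$. As a module it is a shift of the ideal $FQ$, so it is level of socle degree $E$.

**Step 4: the last entry.** Regard $Q'$ as a quotient of a polynomial ring $R$ in $n$ variables, with inverse system $W\subseteq R_E^*$. Choose a basis $v_1,v_2,\dots$ of $W$, and filter $RW$ by the submodules $Rv_1+\dots+Rv_i$.

The successive quotients are cyclic. Let their Hilbert functions, starting at the generator, be $(1,\mu_i,\mu_i',\dots)$. Then $\mu_i\le n$ and $\mu_i'\le\binom{\mu_i+1}2$. By (13),
$$\sum\mu_i=tn,\qquad\sum\mu_i'=tn(n+1)/2.$$
These relations force every $\mu_i$ to be $0$ or $n$. The $t$ basis vectors with $\mu_i=n$ span a subspace $W'$ with $R_1W'=R_1W$. The level algebra defined by $W'$ has Hilbert function $h$. ∎

## 6. Proofs of Theorems A and B

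We describe items and capacities as vectors of nonnegative integers, with the sum of the items equal to the sum of the capacities. To convert them to integers, read the coordinates as digits in a mixed-radix system. The radix of each coordinate is one more than its total over all items, and the first coordinate is the units digit. No carries occur, so the vector problem and the integer problem have the same exact packings.

### Proof of Theorem A

Choose $\nu\ge1$ with $T\subseteq[0,\nu]$. For $0\le c\le\nu$, take the following items.

| Kind | Vectors | Multiplicities |
|---|---|---|
| special | $(0,0,1,0,0,0),\ (1,0,1,0,0,0),\ (2,0,1,0,0,0)$ | $\nu-c,\ 2c,\ \nu-c$ |
| partner | $(2,0,0,1,0,0),\ (1,1,0,1,0,0),\ (0,0,0,1,0,0)$ | $2\nu$ each |
| filler | $(0,0,0,0,1,0),\ (0,1,0,0,1,0)$ | $2\nu$ each |
| selector | $(0,2\tau,0,0,0,1)$ for $\tau\in T$ | one each |

Take the following bins:

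* $2\nu$ small bins of capacity $(2,1,1,1,1,0)$;
* one control bin of capacity $(4\nu,2\nu,0,4\nu,0,1)$;
* one last bin of capacity $(0,\,2\sum_{\tau\in T}\tau,\,0,0,2\nu,|T|-1)$.

The item totals are independent of $c$ and equal the capacity totals. We claim that an exact packing exists if and only if $c\in T$.

In an exact packing, each small bin contains one special item, one partner and one filler. The first coordinate forces exactly $2c$ of these partners to be $(1,1,0,1,0,0)$. The control bin contains all the remaining partners and one selector, say the one for $\tau$. Its second coordinate gives $(2\nu-2c)+2\tau=2\nu$. Hence $c=\tau\in T$.

Conversely, if $c\in T$, these choices fill the small bins and the control bin. The remaining items fill the last bin because the totals agree.

Now convert to integers. The special items have sizes $u-1,u,u+1$ for some $2\le u<B$, and no other item has one of these sizes. Add bins of capacity zero to reach $m=\max(15,2\nu+2)$. Let $p$ be the number of items, which is independent of $c$.

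Let $\delta_c(j)=\sum_\lambda(\lambda-j)_+$, summed over the items. Replacing a pair $u-1,u+1$ by $u,u$ lowers this function by one at $j=u$ and changes nothing else. Thus
$$\delta_c=\delta_0-c\mathbf 1_u.$$
Use this formula to define $\delta_c$ for all $c\in\mathbb Z$. If $c<0$ or $c>\nu$, then (3) is negative at $u$ or at $u-1$, so $\delta_c$ is not packable. Hence $\delta_c$ is packable exactly when $c\in T$.

Fix $L$ as in Theorem C, and let $h$ be the sequence (4) for $\delta_0$. The sequence for $\delta_c$ is $h+c\mathbf 1_{L+u}$, so Theorem C proves part 1. For $T=\{0,2\}$ we may take $m=15$, which gives $h_1=90$.

In (14), adding $c$ to $h_{L+u}$ adds $c$ to $g_i$ and $g_{e-i}$, where $i=E+1-L-u$, and changes no other entry. Proposition 4 proves part 2. ∎

### Proof of Theorem B

We need hard packing instances with a fixed number of bins, few items and moderate capacities. Lower bounds of this kind are known [JKMS, BDW]. We include a short reduction in the form we need.

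Start with a 3-CNF formula. Replace the occurrences of each variable by new variables joined in a cycle of implications, and negate variables where necessary. The size grows linearly, and every variable now occurs twice positively and once negatively. Let $v$ bound the numbers of variables and clauses.

Fix $\gamma\ge8$ and put $d=\lceil v/\gamma\rceil$. Divide the variables into $\gamma$ groups of size at most $d$, and do the same for the clauses. Take one bin for each group, so that $m=2\gamma$. Use $d$ variable coordinates, $d$ clause coordinates, and one permission coordinate for each bin.

Each occurrence of a literal gives an item. Suppose its variable is the $\alpha$-th of its group, and its clause is the $\beta$-th of its group. The nonzero entries of the item are:

* $1$ or $2$ in variable coordinate $\alpha$, according as the literal is positive or negative;
* $1$ in clause coordinate $\beta$;
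* $1$ in the permission coordinate of every bin other than those of its variable and its clause.

The capacities are as follows.

* Every bin has capacity $0$ in its own permission coordinate and $3v$ in the other permission coordinates.
* A variable bin has capacity $2$ in each variable coordinate and $3\gamma$ in each clause coordinate.
* A clause bin has capacity $4\gamma$ in each variable coordinate, $|C|-1$ in the coordinate of each of its clauses $C$, and $0$ in unused clause coordinates.

A placement stays within these capacities exactly when three conditions hold. Each occurrence goes to its variable's bin or its clause's bin. No two opposite occurrences go to a variable bin. Every clause sends at least one occurrence to a variable bin. Such a placement exists if and only if the formula is satisfiable.

Add unit vectors as items until the item totals equal the capacity totals. An exact packing now exists if and only if the formula is satisfiable. After conversion to integers, there are $p=O_\gamma(v)$ items, and
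$$B\le(7\gamma^2)^{2d}(6\gamma v+1)^{2\gamma}.$$
Let $\delta$ record these items, and apply Theorem C with
$$L=\max(L_0(m),2B,p^{3m})\le 2^{O(v\log\gamma/\gamma)}\,v^{O_\gamma(1)}.$$

For fixed $\gamma$, the numbers $L_0(m)$ and $H_Z(0),\dots,H_Z(m)$ are constants. The sequence $h$ has $h_1=12\gamma$ and $\sum h_j=O_\gamma(L^4)$. The sequence $g$ of Proposition 4 has $O_\gamma(L^6)$ entries, each with $O_\gamma(L^2\log L)$ bits. Both can be computed in time $O_\gamma(L^{C})$ for an absolute constant $C$.

The formula is satisfiable if and only if $h$ is level, and if and only if $g$ is Gorenstein. Either algorithm in Theorem B would therefore decide 3-SAT in time
$$2^{O(v\log\gamma/\gamma)}\,v^{O_\gamma(1)},$$
where the constant in the first exponent is independent of $\gamma$. Taking $\gamma$ large contradicts ETH. ∎

**Remark.** The counterexamples have very large socle degree, and we have not tried to minimize them. They do not decide the IC in codimension three or the GIC in socle degree six.
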